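\documentclass[12pt]{iopart}
\usepackage{iopams}
\usepackage{amssymb}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\eq}[1]{{(\ref{#1})}}
\newcommand{\half}{{\hbox{$\frac{1}{2}$}}}
\newcommand{\fq}{f^{\rm q}}
\newcommand{\fc}{f^{\rm c}}

\begin{document}
\title{Classicality of a continuously measured Bose gas for all times, drives and lattice sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a classical model with phase diffusion describes a Bose gas in which the atom number of each potential well is continuously measured. Our error bounds do not grow with time and do not depend on the tunneling, however strong or time dependent it may be. For a fixed number of wells and any fixed nonzero ratio of measurement rate to mean-field interaction energy, expectation values and photon coincidence rates are classical up to ${\cal O}(N^{-2})$ in the atom number $N$, for every initial state. A second bound, in the mean square over initial states, is also independent of the number of wells and vanishes as a power of the filling. For a double well we find the worst mean-square error up to constant factors. The mechanism is that the measurement damps every component of an observable on which the interaction can act.
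\end{abstract}

\maketitle

Off-resonant light can monitor the atoms in a trap without removing them~\cite{RUO98}, which makes a Bose-Einstein condensate a natural place to study how observation leads to classical behavior~\cite{ZUR03}. Javanainen and Ruostekoski~\cite{JR} added phase diffusion to the truncated Wigner approximation (TWA) to represent the back-action of such measurements on a double-well condensate. They found numerically that the resulting classical model follows the quantum dynamics, and observed that the agreement appeared to last as long as they could compute. The method was later applied to multimode gases~\cite{LEE14}.

Rigorous results on the classical limit of a Lindblad equation have since been obtained by Hern\'andez, Ranard and Riedel~\cite{HRR}, Galkowski and Zworski~\cite{GZ}, and Li~\cite{LI} for diffusion in all directions of phase space, and by Smith~\cite{SMI} for a particle subject to momentum diffusion alone. These error bounds grow linearly in time, with constants that depend on the Hamiltonian and on the number of degrees of freedom. In this paper we prove bounds for the monitored Bose gas that hold for all times and for arbitrary tunneling. One of them also holds uniformly in the size of the lattice.

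We consider $N\ge1$ bosons in $M\ge2$ wells. With $n_j=a_j^\dagger a_j$ and $\hbar=1$, the Hamiltonian is
\beq
H=\sum_{jk}h_{jk}(t)\,a_j^\dagger a_k+\sum_{jk}U_{jk}(t)\,(n_j+\half)(n_k+\half)\,.
\label{HAM}
\eeq
The matrix $(h_{jk})$ is Hermitian, $(U_{jk})$ is real and symmetric, and both are piecewise continuous in time. We call $h$ the drive and put no restriction on its size or range. For the interaction we assume $\sum_k|U_{jk}|\le U$ for all $j$ and $t$, with $U>0$. The choice $U_{jk}=U\delta_{jk}$ gives, up to a constant, the Bose-Hubbard model on any graph. Each well has a photodetector with the jump operator $\sqrt\Gamma\,n_j$, $\Gamma>0$, so that
\beq
\dot\rho=-i[H,\rho]-\frac\Gamma2\sum_j[n_j,[n_j,\rho]]\,.
\label{MEQ}
\eeq
The parameters that will matter are
\beq
N_*=N+\frac M2\,,\quad K=\frac{2N}M+1\,,\quad \chi=UK\,,\quad \gamma=\frac\Gamma\chi\,.
\eeq
Thus $K$ measures the filling, and $\gamma$ compares the measurement rate with the mean-field interaction energy.

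The classical state is a unit vector $\psi\in\mathbb{C}^M$, with populations $x_j=|\psi_j|^2$. It obeys the Stratonovich equations
\beq
i\,d\psi_j=\sum_k\left(h_{jk}\psi_k+2N_*U_{jk}x_k\psi_j\right)dt+\sqrt\Gamma\,\psi_j\circ dw_j\,,
\label{SDE}
\eeq
where the $w_j$ are independent Wiener processes. For two wells this is the model of~\cite{JR}, with $\chi=U(N+1)$ in place of $UN$.

To compare~\eq{MEQ} and~\eq{SDE} we use the Wigner representation for fixed atom number~\cite{STR57,KLI10,CAL25}. All functions of $\psi$ are taken to be independent of the global phase. Their inner product is $\langle f,g\rangle=\int\bar fg\,d\Omega$, where $d\Omega$ is the uniform probability measure on the unit sphere. Let $V_l$ consist of the polynomials that are homogeneous of degree $l$ in both $\psi$ and $\bar\psi$ and are annihilated by $\Delta=\sum_j\partial_j\bar\partial_j$. Every function has an orthogonal expansion $f=\sum_lf_l$ with $f_l\in V_l$, and we call $l$ the degree~\cite{FOL75}. The operator $\Lambda$, which is $-1/4$ times the Laplacian of the sphere, equals $l(l+M-1)$ on $V_l$. The dimensions satisfy $\sum_{m\le l}\dim V_m=D_l^2$, where $D_l={l+M-1\choose l}$ is the dimension of the $l$-atom Hilbert space.

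To $p\in V_l$ we assign the normally ordered operator
\beq
\hat p=c_l^{-1}:\!p(a^\dagger,a)\!:\,,\qquad c_l^2=\prod_{m=0}^{l-1}(N-m)(N+M+m)
\eeq
if $l\le N$, and $\hat p=0$ otherwise. We extend this linearly. For instance, $a_1^\dagger a_2/\sqrt{N(N+M)}$ corresponds to $\bar\psi_1\psi_2$. We also define
\beq
y_l=\frac{2l+M}{2N+M}\,,\qquad \lambda_l=\prod_{m=0}^{l-1}\sqrt{\frac{1-y_m}{1+y_m}}\quad(l\le N)\,,
\eeq
and $\lambda_l=0$ for $l>N$. If $|\psi\rangle$ is the condensate with all atoms in the mode $\psi$, then
\beq
\langle\psi|\hat p|\psi\rangle=\lambda_l\,p(\psi)\,,\qquad D_N\int p(\psi)\,|\psi\rangle\langle\psi|\,d\Omega=\lambda_l\,\hat p\,.
\label{SYMB}
\eeq
The first identity holds because $:\!p\!:$ has the expectation value $p(\psi)N!/(N-l)!$. The second is the $N$-atom part of the coherent-state integral for the antinormally ordered operator, which equals $:\!p\!:$ since $\Delta p=0$. Together they show that $f\mapsto\hat f$ is a unitary map from the functions of degree at most $N$ onto the operators, with the inner product ${\rm tr}(A^\dagger A')/D_N$. The Wigner function $W$ of the initial state is defined by $\int Wg\,d\Omega={\rm tr}[\rho(0)\hat g]$ for all $g$.

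Now take an observable $f$ of degree at most $l_0\le N$. Let $\fq(t)$ be the function that represents the Heisenberg picture operator evolved from $\hat f$. Let $\fc(t)$ be the average of $f(\psi(t))$ over the trajectories~\eq{SDE}, regarded as a function of $\psi(0)$. We have three results.

The first concerns individual initial states. Put $\kappa=\min(\gamma/10M,1/2)$. {\em For every initial state, every drive and all $t\ge0$,}
\beq
\left|{\rm tr}[\rho(t)\hat f]-\int W\fc(t)\,d\Omega\right|\le\frac{6e^{l_0}}{\gamma\kappa^2}\left(1+\frac1\kappa\right)^{M-1}\frac{\|f\|}{K^2}\,.
\label{RES1}
\eeq
Although $W$ may be negative, it can be replaced by a true probability distribution at the same order. {\em Every $\rho(0)$ admits a probability distribution $P$ for $\psi(0)$, depending only on $\rho(0)$, with which the error is at most $C(M,\gamma,l_0)\|f\|N^{-2}$. The same $P$ gives the rate of $m$ photon counts, at any detectors and any times, with an error of at most $C(M,\gamma,m)N^{-2}$ in units of $(\Gamma N_*^2)^m$.} In the classical model the counts are Poissonian given the trajectory, with the rates $\Gamma(N_*x_j-\half)^2$.

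The second result does not depend on the number of wells. Put $s=\min(2,\gamma/8)$. {\em For every $M$, every drive and all $t\ge0$,}
\beq
\|\fq(t)-\fc(t)\|\le\left(6+\frac{12}\gamma\right)\left(\frac{l_0+1}K\right)^s\|f\|\,.
\label{RES2}
\eeq
This has a direct meaning for simulations. Start the quantum system in a condensate $|\psi_0\rangle$. Draw $\psi(0)$ from the heat kernel $\exp(-\Lambda/2N_*)$ centered at $\psi_0$, which adds the half quantum of noise per mode that is customary in the TWA. {\em The root-mean-square difference of the quantum and classical expectation values, over uniformly distributed $\psi_0$, obeys~\eq{RES2} with $8$ in place of $6$.}

The third result is a matching pair of bounds for the double well, $M=2$ and $U_{jk}=U\delta_{jk}$. {\em For all $N\ge1$ and $\gamma>0$,}
\beq
\sup\|\fq(t)-\fc(t)\|\asymp\min\left\{1,\ \frac{\gamma^{-1}+\gamma^{-3}}{(N+1)^2}\right\}.
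\label{RES3}
\eeq
The supremum runs over times, drives and $f\in V_1$ with $\|f\|=1$, and $\asymp$ means that the ratio of the two sides lies between positive absolute constants. The power $N^{-2}$ is therefore optimal, and the worst mean-square error vanishes as $N\to\infty$ if and only if $\gamma N^{2/3}\to\infty$.

The proofs begin with an exact form of the quantum dynamics. The operators $R_j=i(\bar\psi_j\bar\partial_j-\psi_j\partial_j)$ generate phase rotations. They are anti-Hermitian, preserve each $V_l$, commute with every $x_k$, and have eigenvalues that are integer multiples of $i$. The backward generator of~\eq{SDE} is
\beq
G_h+\frac\Gamma2\sum_jR_j^2+B\,,\qquad B=2N_*\sum_{jk}U_{jk}\,x_kR_j\,,
\label{GCL}
\eeq
where $G_h$ generates the linear flow $i\dot\psi=h\psi$. Both $G_h$ and $B$ are anti-Hermitian, and $G_h$ preserves each $V_l$. Commutators with quadratic Hamiltonians act linearly on the mode operators. Hence $G_h$ represents the quantum drive exactly, and $R_j$ represents $i[n_j,\,\cdot\,]$ exactly. Only the interaction remains, and it acts on an operator $A$ as
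\beq
\sum_{jk}U_{jk}\,\{n_k+\half,\ i[n_j,A]\}\,,
\label{INT}
\eeq
where the braces denote the anticommutator.

To evaluate~\eq{INT}, take $p\in V_l$ and put $T_k=\psi_k\partial_k+\bar\psi_k\bar\partial_k$. Then $\Delta(x_kp)=(1+T_k)p$, $\Delta^2(x_kp)=2\partial_k\bar\partial_kp$, and $\Delta^3(x_kp)=0$. It follows that $x_kp=p^++|\psi|^2p^0+|\psi|^4p^-$, with $p^\pm\in V_{l\pm1}$ and $p^0\in V_l$. Using $\Delta(|\psi|^{2m}g)=m(m-1+M+2l')|\psi|^{2m-2}g$ for $g\in V_{l'}$, we find
\bea
(1+T_k)p&=&(M+2l)\,p^0+2(M+2l-1)\,|\psi|^2p^-\,,\label{DEC1}\\
\partial_k\bar\partial_kp&=&(M+2l-1)(M+2l-2)\,p^-\,.\label{DEC2}
\eea
Normal ordering gives $\half\{n_k+\half,:\!p\!:\}=\ :\!x_kp+\half(1+T_k)p\!:$. By~\eq{DEC1}, for $l\le N$ the expectation value of this operator in $|\psi\rangle$ is
\beq
\frac{N!}{(N-l)!}\left[(N-l)\,p^++N_*\,p^0+(N+M+l-1)\,p^-\right].
\eeq
Expectation values in condensates determine an operator, by~\eq{SYMB}. Define $\theta_l=\sqrt{1-y_l^2}$ for $l<N$ and $\theta_l=0$ for $l\ge N$. Since $c_{l+1}=N_*\theta_lc_l$ for $l\le N$, we obtain
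\beq
\half\{n_k+\half,\hat p\}=N_*\left(\theta_l\,\hat p^++\hat p^0+\theta_{l-1}\,\hat p^-\right).
\label{JORDAN}
\eeq

Let $B_l$ be the block of $B$ that maps $V_l$ to $V_{l+1}$, and let $G_0$ be the sum of $G_h$ and the degree-preserving part of $B$. Equations~\eq{INT} and~\eq{JORDAN} show that the quantum generator is
\beq
G_\theta=G_0+\frac\Gamma2\sum_jR_j^2+\sum_l\theta_l\,(B_l-B_l^\dagger)\,.
\label{GEN}
\eeq
{\em The classical generator is the same expression with every $\theta_l$ equal to one.} Degrees above $N$ are decoupled in the quantum case, so we may let $G_\theta$ act on them too. Correspondence rules of this type are known for SU(2) and SU(3)~\cite{KLI02,MAR19}. For a given final time, $\fq$ and $\fc$ are obtained by integrating $\dot g=G_\theta g$ from $g=f$, with $h$ and $U_{jk}$ run backward. The reversal is immaterial, since all our estimates allow arbitrary time dependence.

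The key step is to bound $B_l$ by the dissipation. Write $d(g)^2=\sum_j\|R_jg\|^2$. We claim that for $g\in V_{l+1}$ and $p\in V_l$,
\beq
|\langle g,B_lp\rangle|\le\chi\,b_l\,d(g)\,d(p)\,,\qquad b_l=\frac{M(l+1)}{M+2l}\,.
\label{KEY}
\eeq

First we need the norm of a block of $x_k$. If $p=\sum p_{\alpha\beta}\psi^\alpha\bar\psi^\beta\in V_l$, then
\beq
\sum_{\alpha\beta}\alpha!\,\beta!\,|p_{\alpha\beta}|^2=M(M+1)\cdots(M+2l-1)\,\|p\|^2\,.
\eeq
Indeed, both sides equal the integral of $|p|^2$ with the weight $\pi^{-M}e^{-|\psi|^2}$. For the left side this follows from $p=e^{-\Delta}p$ and the orthogonality of the complex Hermite polynomials $e^{-\Delta}\psi^\alpha\bar\psi^\beta$. Applying $\partial_k\bar\partial_k$ multiplies each term on the left by $\alpha_k\beta_k\le l^2$. Equation~\eq{DEC2} then gives $\|p^-\|\le l\,\|p\|/(M+2l-2)$. The blocks of $x_k$ between $V_l$ and $V_{l+1}$ therefore have norm at most $b_l/M$.

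Next, let $\Pi_j$ project onto the orthogonal complement of the kernel of $R_j$. The function $x_kR_jp=R_j(x_kp)$ lies in this complement, and $\|\Pi_jg\|\le\|R_jg\|$ because the nonzero eigenvalues of $R_j$ have modulus at least one. Consequently
\beq
|\langle g,x_kR_jp\rangle|=|\langle\Pi_jg,x_kR_jp\rangle|\le\frac{b_l}M\,\|R_jg\|\,\|R_jp\|\,.
\eeq
Summing over $k$ and $j$, with $2N_*U=M\chi$ and the Cauchy-Schwarz inequality, proves~\eq{KEY}. For later use we note that $b_l\le\min(l+1,M/2)$. Also $y_l\le(l+1)/K$, $b_ly_l=(l+1)/K$ and $1-\theta_l\le y_l^2$, so that
\beq
b_l\,(1-\theta_l)\le\frac{(l+1)^2}{K^2}\qquad\mbox{for all $l\ge0$.}
\label{SMALL}
\eeq

Inequality~\eq{KEY} prevents an observable from developing fine structure. For a positive nondecreasing sequence $\omega_l$ put $\|g\|_\omega^2=\sum_l\omega_l^2\|g_l\|^2$ and $E_\omega(g)=\sum_l\omega_l^2d(g_l)^2$. Call the sequence admissible if
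\beq
b_l\left(\frac{\omega_{l+1}}{\omega_l}-\frac{\omega_l}{\omega_{l+1}}\right)\le\frac\gamma4\qquad\mbox{for all $l$.}
\label{ADM}
\eeq
Let $\dot g=G_\theta g$, with any $\theta_l\in[0,1]$. Since $G_0$ is anti-Hermitian and preserves the degree, it drops out of
\beq
\fl\frac d{dt}\|g\|_\omega^2=-\Gamma E_\omega(g)+2\sum_l\theta_l(\omega_{l+1}^2-\omega_l^2)\,{\rm Re}\,\langle g_{l+1},B_lg_l\rangle\,.
\label{ENERGY}
\eeq
By~\eq{KEY} and~\eq{ADM}, the last term is at most $\half\Gamma\sum_l\omega_l\omega_{l+1}d(g_l)d(g_{l+1})\le\half\Gamma E_\omega(g)$. Hence
\beq
\|g(t)\|_\omega^2+\frac\Gamma2\int_0^tE_\omega(g)\,dt'\le\|g(0)\|_\omega^2\,.
\label{APRIORI}
\eeq
The drive has disappeared, and the dissipation is integrable over all time.

There is no convergence problem in these sums. Smooth initial data remain smooth, classically because~\eq{SDE} generates a smooth stochastic flow~\cite{KUN90}, and quantum mechanically because the degrees above $N$ evolve separately and contractively. The calculation is thus valid for bounded weights. An unbounded admissible weight is the increasing limit of the admissible weights $\min(\omega_l,n)$, $n\to\infty$, and we use this approximation without further mention.

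We need two families of weights. The norm with $\omega_l=e^{al}$ is denoted by $\|g\|_{[a]}$. This weight is admissible for $0\le a\le2\kappa$, since $M\sinh2\kappa\le2.4M\kappa<\gamma/4$. The norm with $\omega_l=(l+1)^r$ is denoted by $\|g\|_{(r)}$. This weight is admissible for $r=s$. To see this, put $m=l+1$ and note that $(1+1/m)^2-(1+1/m)^{-2}\le4/m$. Convexity of $\sinh$ then bounds the bracket in~\eq{ADM} by $2s/m$, and $2s\le\gamma/4$.

Now compare two solutions $g$ and $g'$ with the same initial value $f$ and with the sequences $\theta$ and $\theta'$. Their difference $u=g-g'$ obeys $\dot u=G_\theta u+(G_\theta-G_{\theta'})g'$ and vanishes initially. Put $e_l=b_l|\theta_l-\theta'_l|$. For bounded $\zeta_l\ge0$, the calculation leading to~\eq{ENERGY} gives
\bea
\fl\frac d{dt}\sum_l\zeta_l\|u_l\|^2\le-\Gamma\sum_l\zeta_ld(u_l)^2+2\chi\sum_lb_l|\zeta_{l+1}-\zeta_l|\,d(u_l)\,d(u_{l+1})\nonumber\\
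+\,2\chi\sum_le_l\left[\zeta_{l+1}\,d(u_{l+1})\,d(g'_l)+\zeta_l\,d(u_l)\,d(g'_{l+1})\right].
\label{DIFF}
\eea
For the quantum and classical solutions, $e_l$ is bounded by~\eq{SMALL}.

We first choose $\zeta_l=e^{2\kappa l}$. By admissibility, the first two terms on the right add up to at most $-\half\Gamma E_{[\kappa]}(u)$. The third is at most $4\chi\Theta\,[E_{[\kappa]}(u)E_{[2\kappa]}(g')]^{1/2}$, where
\beq
\Theta=\sup_l\,e_l\,e^{\kappa-\kappa l}\le\frac{e^{2\kappa}}{K^2}\sup_{m>0}m^2e^{-\kappa m}\le\frac4{e\,\kappa^2K^2}\,.
\eeq
Completing the square bounds the right side of~\eq{DIFF} by $8\chi^2\Theta^2E_{[2\kappa]}(g')/\Gamma$. We integrate and use~\eq{APRIORI}. The result, valid for any initial function of finite norm, is
\beq
\|\fq(t)-\fc(t)\|_{[\kappa]}\le\frac{4\Theta}\gamma\,\|f\|_{[2\kappa]}\le\frac6{\gamma\kappa^2K^2}\,\|f\|_{[2\kappa]}\,.
\label{EXPERR}
\eeq

To pass to an arbitrary initial state, let $p$ run over an orthonormal basis of $V_l$, $l\le N$. The operator $\sum_p\hat p^\dagger\hat p$ commutes with all unitary transformations of the modes. It is therefore a scalar, and its trace shows that it equals $\dim V_l$. Thus $\|W_l\|^2=\sum_p|{\rm tr}[\rho(0)\hat p]|^2\le\dim V_l$. For $0<\xi<1$, Parseval's identity for $\sum_lD_l\xi^l=(1-\xi)^{-M}$ gives
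\beq
\sum_l\xi^{2l}\dim V_l=\frac{1-\xi^2}{2\pi}\int_0^{2\pi}\frac{d\varphi}{|1-\xi e^{i\varphi}|^{2M}}\le(1-\xi)^{2-2M}\,.
\eeq
Taking $\xi=e^{-\kappa}$, we find
\beq
\left|\int Wg\,d\Omega\right|\le\sum_l\sqrt{\dim V_l}\,\|g_l\|\le\left(1+\frac1\kappa\right)^{M-1}\|g\|_{[\kappa]}\,.
\label{PAIR}
\eeq
Together with~\eq{EXPERR} and $\|f\|_{[2\kappa]}\le e^{l_0}\|f\|$, this proves~\eq{RES1}.

Exponential weights become useless as $M\to\infty$. For~\eq{RES2} we therefore use the weight $\omega_l=(l+1)^s$ in~\eq{APRIORI}, and in~\eq{DIFF} the cutoff
\beq
\zeta_l=\min\left\{1,\ \max\left(0,\ 2-\frac{l+1}K\right)\right\}.
\eeq
In the second term of~\eq{DIFF}, only degrees with $l+2>K$ and $l+1<2K$ contribute. For these, $b_l|\zeta_{l+1}-\zeta_l|\le2$ and $\omega_l\omega_{l+1}\ge K^{2s}/4$. This term is thus at most $16\chi K^{-2s}E_{(s)}(u)$. By~\eq{APRIORI}, applied to $g$ and to $g'$, its time integral is at most $128\gamma^{-1}K^{-2s}\|f\|_{(s)}^2$.

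In the third term only $l+1<2K$ contributes, and there $e_l\le4K^{-s}\omega_l$. With $Z=\sum_l\zeta_ld(u_l)^2$, the first and third terms together are at most
\beq
-\Gamma Z+16\chi K^{-s}\sqrt{Z\,E_{(s)}(g')}\le\frac{64\chi^2}\Gamma\,K^{-2s}E_{(s)}(g')\,.
\eeq
Their time integral is at most $128\gamma^{-2}K^{-2s}\|f\|_{(s)}^2$. Finally, the part removed by the cutoff satisfies $\sum_l(1-\zeta_l)\|u_l\|^2\le K^{-2s}\|u\|_{(s)}^2\le4K^{-2s}\|f\|_{(s)}^2$. Adding the three contributions gives
\beq
\|u\|^2\le\left(4+\frac{128}\gamma+\frac{128}{\gamma^2}\right)K^{-2s}\,\|f\|_{(s)}^2\,,
\label{POLYERR}
\eeq
which implies~\eq{RES2}.

We next turn to the initial distributions. The heat kernel $\exp(-\Lambda/2N_*)$ multiplies $V_l$ by $\mu_l=\prod_{m<l}e^{-y_m}$, and we claim that
\beq
0\le\mu_l-\lambda_l\le\min(1,2y_l^2)\,.
\label{HEAT}
\eeq
This is clear for $l>N$. For $0\le y<1$, the difference $e^{-y}-\sqrt{(1-y)/(1+y)}$ is nonnegative. It is bounded both by $e^{-y}$ and by ${\rm artanh}\,y-y\le y^3/[3(1-y^2)]$. Using the former for $y^2\ge2/3$ and the latter otherwise shows that it is at most $y^3$. For $l\le N$ we telescope the products and use $y\le2(1-e^{-y})$ to obtain
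\beq
\mu_l-\lambda_l\le\sum_{m<l}\mu_my_m^3\le2y_l^2\sum_{m<l}(\mu_m-\mu_{m+1})\le2y_l^2\,.
\eeq
For a condensate $|\psi_0\rangle$, the quantum and classical predictions are $\sum_l\lambda_l\fq_l(\psi_0)$ and $\sum_l\mu_l\fc_l(\psi_0)$. By~\eq{HEAT}, their root-mean-square difference is at most $\|\fq-\fc\|+2K^{-s}\|\fc\|_{(s)}$. In view of~\eq{APRIORI}, this proves the statement that follows~\eq{RES2}.

For a general initial state we invoke two standard theorems. Put $\eta=1/N_*$, and let $F^{\rm W}$ and $F^{\rm A}$ be the Weyl and antinormal quantizations of a smooth compactly supported function $F$ on $\mathbb{C}^M$, with $\alpha_j\to\sqrt\eta\,a_j$. They are related by $F^{\rm A}=(e^{\eta\Delta/2}F)^{\rm W}$. The Calder\'on-Vaillancourt theorem states that $\|F^{\rm W}\|\le C\|F\|_{C^m}$~\cite{ZWO12}. The Fefferman-Phong inequality states that $F\ge0$ implies $F^{\rm W}\ge-C\eta^2\|F\|_{C^m}$~\cite{FEF78,LER07}. Here and in the next two paragraphs, all constants and orders of differentiation depend only on $M$.

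Given a smooth $g\ge0$ on the sphere, set $F(\alpha)=\phi(|\alpha|^2)\,g(\alpha/|\alpha|)$. The cutoff $\phi\ge0$ is smooth, supported in $(1/2,2)$, and equal to one near $1$. Then $F^{\rm W}=(F-\half\eta\Delta F)^{\rm A}+{\cal O}(\eta^2\|F\|_{C^m})$ for a sufficiently large $m$, and $\Delta F=(\Delta\phi)\,g-\phi\,|\alpha|^{-2}\Lambda g$. On the $N$-atom space, \eq{SYMB} shows that the antinormal quantization of a radial factor times $g$ is $\sum_l\lambda_l\hat g_l$ times the mean of that factor. In this mean, $|\alpha|^2/\eta$ has a gamma distribution of shape $N+M$. The means of $\phi$, $\Delta\phi$ and $\phi|\alpha|^{-2}$ are therefore $1+{\cal O}(\eta^2)$, ${\cal O}(\eta^2)$ and $1+{\cal O}(\eta)$. For a sufficiently large $r$ we obtain, on the $N$-atom space,
\beq
F^{\rm W}=\sum_{l\le N}\lambda_l\left[1+\half\eta\,l(l+M-1)\right]\hat g_l+{\cal O}(\eta^2\|g\|_{(r)})\,.
\eeq
We have used Sobolev embedding, the bound $\|\hat g_l\|\le\sqrt{\dim V_l}\,\|g_l\|$ contained in~\eq{PAIR}, and the polynomial growth of $\dim V_l$. By~\eq{HEAT}, the coefficient of $\hat g_l$ is $1+{\cal O}(\eta^2(l+1)^4)$. After increasing $r$ if necessary, we conclude that $\hat g\ge-CN^{-2}\|g\|_{(r)}$.

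The probability measures form a convex, weakly compact set. The minimax theorem~\cite{SIO58} thus gives
\beq
\fl\min_P\,\sup_g\left(\int g\,dP-{\rm tr}[\rho(0)\hat g]\right)=\sup_g\left(\min_\psi g-{\rm tr}[\rho(0)\hat g]\right)\le\frac C{N^2}\,,
\label{MINIMAX}
\eeq
where $g$ runs over the real smooth functions with $\|g\|_{(r)}\le1$. The last step applies the operator bound to $g-\min g$. Since $g$ may be replaced by $-g$, the minimizer $P$ agrees with $W$ to within $CN^{-2}\|g\|_{(r)}$ on every smooth $g$. Moreover, $\|\fc(t)\|_{(r)}\le C\kappa^{-r}\|f\|_{[2\kappa]}$ by~\eq{APRIORI}. We may therefore replace $W$ by $P$ in~\eq{RES1}, at a cost ${\cal O}(N^{-2})$ that is uniform in time and drive.

Photon counts require little more. An $m$-fold coincidence rate is obtained by inserting the map $A\mapsto\Gamma n_jAn_j$ at each detection time in the Heisenberg evolution of the identity~\cite{GAR04}. Let $X_j$ be multiplication by $x_j$, with the blocks between $V_l$ and $V_{l+1}$ multiplied by $\theta_l$. By~\eq{JORDAN}, the insertion divided by $\Gamma N_*^2$ acts on degrees $l\le N$ as
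\beq
\left(X_j-\frac1{2N_*}\right)^2+\frac{R_j^2}{4N_*^2}\,.
\eeq
We set it to zero on higher degrees. The classical insertion is multiplication by $(x_j-1/2N_*)^2$. Both maps change the degree by at most two and have uniformly bounded blocks, since $R_j$ has norm at most $l$ on $V_l$. Both are thus bounded in the norms $[\kappa]$ and $[2\kappa]$. Their difference on $V_l$ is at most $C(M)(l+1)^2/N^2$, so it is ${\cal O}(N^{-2})$ as a map from $[2\kappa]$ to $[\kappa]$. The propagators between the counts have the same properties, by~\eq{APRIORI} and~\eq{EXPERR}. Now telescope the difference of the quantum and classical products into $2m$ terms. Each term has classical factors on the right, one difference, and quantum factors on the left, and so is ${\cal O}(N^{-2})$ in the norm $[\kappa]$. Equations~\eq{PAIR} and~\eq{MINIMAX} complete the proof of the first result.

It remains to prove~\eq{RES3}. The upper bound follows from~\eq{EXPERR} and from $\|\fq\|,\|\fc\|\le1$. For the lower bound we take $h=0$ and $f=\sqrt6\,\bar\psi_1\psi_2$, and write $z=x_1-x_2$, $\tau=2\chi t$ and $K=N+1$. From here on $c$ and $C$ are positive absolute constants. Since $R_1f=-R_2f=if$,
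\beq
\fl\fq-\fc=e^{-\gamma\tau/2}\,v\,,\qquad v=e^{i\tau(z+\delta)}f-g\,,\qquad g=e^{i\tau z}f\,.
\eeq
By parity, $z$ has no degree-preserving block. The Hermitian operator $\delta$ is $z$ with the blocks between $V_l$ and $V_{l+1}$ multiplied by $\theta_l-1$. In the present case $y_l=(l+1)/K$, and $|\theta_l-1+y_l^2/2|\le y_l^4/2$ for all $l$. Since $(l+1)^2$ is the mean of the eigenvalues of $\Lambda$ on $V_l$ and $V_{l+1}$, any smooth $p$ satisfies
\beq
\|\delta p\|\le\frac C{K^2}\|p\|_{(2)}\,,\qquad\left\|\delta p+\frac{\Lambda z+z\Lambda}{4K^2}\,p\right\|\le\frac C{K^4}\|p\|_{(4)}\,.
\label{DELTA}
\eeq
For the fixed integers $r$ that occur, $\|g\|_{(r)}$ and $\|zg\|_{(r)}$ are at most $C(1+\tau)^r$. The equation $dv/d\tau=i(z+\delta)v+i\delta g$ therefore gives $\|v\|\le C(1+\tau)^3/K^2$.

For $\tau\le1$ the same equation gives $v=i\tau\,\delta f+{\cal O}(\tau^2/K^2)$. Here $\delta f=(\theta_1-1)zf$ has norm at least $c/K^2$. Hence $\|v\|\ge c\tau/K^2$ for $\tau\le\tau_1$, where $\tau_1>0$ is an absolute constant.

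For longer times we use
\beq
\frac d{d\tau}\langle zg,v\rangle=i\langle zg,\delta g\rangle+i\langle\delta zg,v\rangle\,.
\eeq
The last term is ${\cal O}((1+\tau)^5/K^4)$. The operator $\Lambda$ is now minus the Laplacian of the Bloch sphere, on which $|\nabla z|^2=1-z^2$. With~\eq{DELTA} this yields
\beq
\fl\langle zg,\delta g\rangle=-\frac{\tau^2}{2K^2}\int z^2(1-z^2)\,|f|^2\,d\Omega+{\cal O}\left(\frac{1+\tau}{K^2}+\frac{(1+\tau)^4}{K^4}\right).
\eeq
Upon integration, for $\tau\ge1$,
\beq
\|v\|\ge|\langle zg,v\rangle|\ge\frac{c\,\tau^3}{K^2}-\frac{C\tau^2}{K^2}-\frac{C\tau^6}{K^4}\,.
\eeq
Thus $\|v\|\ge c\tau^3/K^2$ for $\tau_2\le\tau\le\tau_3K^{2/3}$, with positive absolute constants $\tau_2$ and $\tau_3$.

If $1/\gamma$ and $\tau_3K^{2/3}$ are both at least $\tau_2$, we choose $\tau$ to be the smaller of the two. Otherwise we choose $\tau=\min(\tau_1,1/\gamma)$. In the latter case either $\gamma^{-3}\le\tau_2^2\gamma^{-1}$, or $K$ is bounded by an absolute constant. In all cases $e^{-\gamma\tau/2}\ge e^{-1/2}$, and the lower bound in~\eq{RES3} follows.

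For large $N$ this lower bound is also attained, up to a constant, in a single initial state. The degrees above $N$ contribute at most $C\tau(1+\tau)^8/K^8$ to $\|v\|$, which is negligible at the chosen times. The remainder is the normalized Hilbert-Schmidt norm of $\hat v$, and some state has an expectation value of $\hat v$ at least half as large in modulus. Consequently a large photon flux, as in the criterion $N^2\Gamma/4J\gtrsim1$ proposed in~\cite{JR} for the tunneling amplitude $J$, cannot by itself guarantee that the TWA works for all initial states. A guarantee of that kind has to compare the measurement with the interaction.

On a large lattice, \eq{RES2} controls the correlation functions of the infinite-temperature state, which is stationary under~\eq{MEQ}. For example, a density wave $f=\sqrt M\sum_je^{iq\cdot j}x_j$ with a nonzero wave vector $q$ on a periodic lattice belongs to $V_1$ and has $\|f\|<1$. Its quantum and classical autocorrelation functions are $\langle f,\fq(t)\rangle$ and $\langle f,\fc(t)\rangle$. They differ by ${\cal O}(K^{-s})$ at all wavelengths and all times, including the hydrodynamic times $t\sim|q|^{-2}$ that grow without limit with the lattice. If both models relax diffusively, their diffusion constants therefore agree to a relative accuracy ${\cal O}(K^{-s})$.

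The degree $l$ was used as a measure of operator size by Yin and Lucas~\cite{YIN21}, who bounded the exponential growth of operators in closed kicked tops. What we add is~\eq{KEY}, by which the measurement stops that growth altogether. The closest analog that we know for the independence of the drive is a theorem of Gonz\'alez-Garc\'{\i}a {\em et al}~\cite{GON25}. They showed that interacting fermions remain in a mixture of Gaussian states once dephasing is strong enough compared with the interaction, whatever the hopping, and gave numerical evidence that this fails for bosons. Our results show that a bosonic counterpart does hold for expectation values at large filling. The threshold $N^{-2/3}$ does not conflict with the threshold $\hbar^{4/3}$ for the diffusion constant found in~\cite{HRR,HRR2}, which concerns diffusion in all directions, restricted initial states and finite times.

Some questions remain. Our constants are too large to certify the ten-atom example of~\cite{JR}. For agreement in every initial state of a double well, \eq{RES1} shows that $\gamma\gg N^{-1/2}$ is sufficient, while we have shown only that $\gamma\gg N^{-2/3}$ is necessary. The necessity refers to the model~\eq{SDE} started from $W$, and not to every conceivable classical model. We also do not know whether the exponent in~\eq{RES2} can be raised to $2$ for $\gamma<16$.

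Our main achievement is a proof that the classical description of measurement back-action remains accurate for all times, under any drive, and in the mean square on lattices of any size. The argument also says something at low filling, where the classical model need not be accurate. The proof of~\eq{POLYERR} used only that $K\ge1$ and that $e_l\le(l+1)^2/K^2$ for $l+1<2K$. We may therefore compare the quantum dynamics with its truncation at a degree $L\ge\max(2,l_0)$, obtained by setting $\theta'_l=0$ for $l\ge L$, and conclude that~\eq{RES2} holds with $L/2$ in place of $K$. In the spirit of low-weight algorithms for noisy qubits~\cite{SCH24}, this gives a fixed mean-square accuracy at any filling and for all times from at most $M^{2L}$ linear equations, with $L$ independent of the lattice and of the drive.

\end{document}
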